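\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.0cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Xc}{\check{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\conj}{\mathrm{conj}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
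\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}

\title[The Siegel variety and its compact dual]{Vanishing and non-vanishing of coherent cohomology on the Siegel variety in positive characteristic: a comparison with the compact dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the vanishing of higher coherent cohomology on the Siegel modular variety modulo $p$ is governed by the flag variety of $\Sp_{2g}$ in the same characteristic. For every weight $k$ and every $e\geq1$, the power of the Hodge line bundle needed to kill the subcanonical cohomology in degrees $\geq e$ agrees with the corresponding power on the Lagrangian Grassmannian up to $O(1+(k_1-k_g)/p)$, uniformly for large $p$. This error has the optimal order. We deduce closed vanishing ranges in all Weyl chambers for weights of unbounded size. We also show that the range predicted by characteristic zero can hold infinitely often and fail infinitely often on a single regular ray.
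\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History and motivation}
Fix integers $g\geq2$ and $N\geq3$, put $d=g(g+1)/2$, and let $p\nmid N$ be a prime. Let $X$ be a smooth projective toroidal compactification over $\Fp$ of the Siegel modular variety of genus $g$ and level $N$. Write $D$ for its reduced boundary, $E$ for the Hodge bundle and $\omega=\det E$. A $\GL_g$-module $W$ gives a vector bundle $W^{\can}$ built from $E$, and we put $W^{\sub}=W^{\can}(-D)$. The main examples come from the costandard modules $\nabla(k)$, where $k=(k_1\geq\dots\geq k_g)$; we call such weights dominant. Bounds on the degrees in which these bundles have cohomology are used to exclude torsion and to lift classes to characteristic zero. In characteristic zero, if $k$ is far from the walls $k_a+k_b=0$, the cohomology of $\nabla^{\sub}(k)$ lies in degrees $[0,e(k)]$, where
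\[
e(k)=\#\{a\leq b : k_a+k_b<0\}.
\]

Lan and Suh \cite{LS1,LS2} obtained this bound modulo $p$ in all chambers, for weights which are $p$-small up to a positive parallel weight. Alexandre \cite[Theorem 6.16]{Ale} went beyond $p$-small weights when $p>g^2$. His theorem is a recursion which produces weights with cohomology in degrees $[0,e]$ from weights with cohomology in degrees $[0,e+1]$. It relies on the positivity of line bundles on flag bundles, following \cite{BGKS}. For this reason its output stays at bounded distance from a cone of ample weights, which lies in the holomorphic chamber $k_g\geq0$.\footnote{Our weight $k$ is the weight $(-k_g,\dots,-k_1)$ of \cite{Ale}, where this chamber is called anti-dominant.} The explicit cone used there is contained in $k_1\leq(p-1)k_g$. Since then, Yang \cite{Yan} has determined ample cones for unitary Shimura varieties and Koskivirta \cite{Kos} has proved vanishing theorems for $H^0$ on the Siegel variety. Ortiz \cite{Ort} has obtained some further vanishing in rank two, and points out how little is known about higher cohomology in general.

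\subsection{Main results}
Let $G=\Sp_{2g}$ over $\Fp$ and let $\Xc=G/P$ be the Lagrangian Grassmannian. A $\GL_g$-module $W$ also gives a bundle on $\Xc$, built from the universal quotient. For $W=\nabla(k)$, its cohomology is that of the line bundle $\Lc_k$ on the flag variety $G/B$. Write $W(m)=W\otimes\det^m$. For $1\leq e\leq d$ we define two thresholds
\begin{align*}
t_e(W)&=\sup\{m\in\Z : H^i(X,W(m)^{\sub})\neq0\text{ for some }i\geq e\},\\
\check t_e(W)&=\sup\{m\in\Z : H^i(\Xc,W(m))\neq0\text{ for some }i\geq e\}.
\end{align*}
Let $w(W)$ be the difference between the largest and the smallest coordinate occurring in the weights of $W$. Thus $w(\nabla(k))=k_1-k_g$.

\begin{thmA}[Theorem \ref{thm:comparison}]
There is a constant $C=C(g,N)$ such that for all $p>C$, all non-zero $\GL_g$-modules $W$ and all $1\leq e\leq d$,
\[
|t_e(W)-\check t_e(W)|\leq C\Big(1+\frac{w(W)}{p}\Big).
\]
\end{thmA}

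There is no condition on the size, the regularity or the chamber of the weights. The term $w(W)/p$ cannot be improved (example \ref{ex:error}). Up to this error, the problem of bounding the cohomology of $\nabla^{\sub}(k)$ from above in degree is therefore equivalent to the same problem for line bundles on $G/B$. The latter is a finite computation for each weight, although no general closed formula is known.

The vanishing half of theorem A has an effective form, which is independent of the level and needs only a linear bound on $p$. Put $\one=(1,\dots,1)$, $\|\lambda\|=\max_a|\lambda_a|$ and
\[
\varepsilon=\frac{2g+1}{p-4g-1},\qquad \gamma=p\varepsilon,\qquad
c_0=\begin{cases}0&\text{if }p>d,\\ 2\gamma d&\text{if }p\leq d.\end{cases}
\]

\begin{thmB}[Theorem \ref{thm:vanishing}]
Assume $p>4g+1$. Let $\lambda$ be dominant and $e\geq0$. Suppose that $H^i(G/B,\Lc_\mu)=0$ for all $i>e$ and all dominant $\mu$ with $\lambda_a-g\leq\mu_a\leq\lambda_a$ for every $a$. Then the cohomology of $\nabla^{\sub}(\lambda+(g+1+m)\one)$ lies in degrees $[0,e]$ for every integer $m>\varepsilon\|\lambda\|+c_0$.
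\end{thmB}

We also obtain closed formulas. Throughout, a power of $p$ may be equal to $1$.

\begin{thmC}[Theorems \ref{thm:generic} and \ref{thm:cone}]
Put $h=4g+2$ and assume $p>\max(d,2h)$. Let $k$ be dominant and let $q$ be a power of $p$.
\begin{enumerate}
\item If $\|k\|\leq q(p/2-h)$, then
\begin{align*}
H^i(X,\nabla^{\sub}(k))&=0\quad\text{for }i>\#\{a\leq b:k_a+k_b<2hq\},\\
H^i(X,\nabla^{\can}(k))&=0\quad\text{for }i<\#\{a\leq b:k_a+k_b\leq-2hq\}.
\end{align*}
\item If $t\geq0$ is an integer with $k_1\leq(p-1)t$ and $t-k_g\leq q(p/2-2h)$, then
\[
H^i(X,\nabla^{\sub}(k))=0\quad\text{for }i>\#\{a\leq b:k_a+k_b<2t+3hq\}.
\]
\end{enumerate}
\end{thmC}

For $p>4gh$, part (1) gives weights of unbounded size in every chamber whose interior cohomology over $\Z_p$ is free and concentrated in degree $e(k)$ (corollary \ref{cor:interior}). Part (2) with $q=1$ is a closed formula on the cone $k_1\leq(p-1)k_g$ and on a band of width about $p/2$ beyond it, and larger $q$ go further. The powers of $p$ cannot be dispensed with: for large $p$, the bound $e(k)$ holds infinitely often and fails infinitely often on one regular ray (example \ref{ex:ray}).

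Our additive constants are not optimal. Near the walls, \cite{LS2} and \cite{Ale} can give better bounds for the weights that they reach. We also miss the primes $g^2<p\leq4g+1$, which occur only for $g\leq4$. Theorems B and C can be used as input for the recursion of \cite{Ale}.

\subsection{Overview of the strategy}
Let $H$ be the first de Rham cohomology of the universal abelian scheme and let $F$ be the Frobenius. The conjugate filtration makes $F^*E$ a Lagrangian quotient of $H$. This is a section of a bundle over $X$ with fibre $\Xc$. Resolving that section, we express $F^*W^{\can}$ through the bundles attached to $H$ and to the $G$-modules $H^i(\Xc,W)$, up to bounded twists. By the Hodge filtration, these bundles have weights of the size of those of $W$. The weights of $F^*W^{\can}$ are $p$ times larger. So positivity passes from $\Xc$ to $X$ with a relative loss of order $1/p$, and the method of Deligne and Illusie turns it into vanishing.

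For the converse, a top cohomology class on $\Xc$ gives an equivariant morphism whose fibre has no cohomology in higher degrees. The vanishing theorem, applied to this fibre, shows that the class survives on $X$ with coefficients in $F^*W^{\can}$. A $p$-basis with poles bounded independently of $p$ then removes the Frobenius.

The relative position of the two filtrations of $H$ is the subject of the theory of $G$-zips \cite{GK}, but we use no stratification. The conjugate filtration plays for us a role similar to that of the Hodge--Tate period map \cite{Sch}. Our measure of positivity is a variant of Arapura's Frobenius amplitude \cite{Ara}. The use of Frobenius kernels in section \ref{sec:group} follows the proof of generic vanishing on $G/B$, due to Cline, Parshall and Scott and to Andersen; see \cite[II.9]{Jan}.

\subsection{Organization of the paper}
Sections \ref{sec:group} and \ref{sec:siegel} collect what we need about $\Xc$ and $X$. Section \ref{sec:positive} transfers positivity from the first to the second. Theorems B and C are proved in section \ref{sec:vanishing}. Section \ref{sec:nonvanishing} contains the proof of theorem A and the two examples. From now on we assume $p>4g+1$.

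\section{Recollection on group theory}\label{sec:group}

\subsection{Notation}
Groups and modules are defined over $\Fp$, and modules are finite dimensional. The weights of $G$ form $\Z^g$. The positive roots are the $\mathbf e_a-\mathbf e_b$ for $a<b$ and the $\mathbf e_a+\mathbf e_b$ for $a\leq b$, so $\rho=(g,\dots,1)$. As in \cite{Jan}, the roots of the Borel subgroup $B$ are the negative ones. Let $P\supset B$ be the Siegel parabolic, with Levi quotient $M=\GL_g$. The symbols $\nabla(\lambda)$ and $L(\lambda)$ denote the costandard and simple $M$-modules, and $L_G(\lambda)$ the simple $G$-module. A \emph{good filtration} is a filtration with costandard graded pieces.

We identify a $P$-module with its homogeneous bundle on $\Xc$. The character $\det$ gives the very ample bundle $\Oc(1)$, and the canonical bundle is $\Oc(-g-1)$. We write $W^{[r]}$ for the $r$-th Frobenius twist. We write $\|W\|$ for the maximum of $\|\mu\|$ over the weights $\mu$ of $W$, or of its cohomology modules if $W$ is a complex. A bounded complex is \emph{connective} if its cohomology objects vanish in positive degrees.

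We use the following facts.
\begin{itemize}
\item[(G1)] For dominant $\mu$, we have $H^i(\Xc,\nabla(\mu))=H^i(G/B,\Lc_\mu)$. If $\mu_g\geq0$, this is zero for $i>0$ (Kempf, \cite[II.4.5]{Jan}).
\item[(G2)] The module $\nabla(\lambda)\otimes\nabla(\mu)$ has a good filtration with pieces $\nabla(\lambda+\xi)$, where $\xi$ is a weight of $\nabla(\mu)$. The piece $\nabla(\lambda+\mu)$ occurs once and can be placed on top. A good filtration of a $G$-module gives one of its restriction to $M$. See \cite{Mat} and \cite[II.4.16, II.4.21, II.4.24]{Jan}.
\item[(G3)] If $|\langle\mu+\rho,\alpha^\vee\rangle|\leq p$ for all roots $\alpha$ of $G$ (resp.\ of $M$), the Borel--Weil--Bott theorem holds for $\Lc_\mu$ on $G/B$ (resp.\ on $P/B$), and the cohomology is simple or zero \cite[II.5.5, II.5.6]{Jan}. In particular $L(\xi)=\nabla(\xi)$ if $\xi_1-\xi_g\leq p-g+1$.
\item[(G4)] We have $\|H^i(\Xc,W)\|\leq\|W\|$ for every bounded complex $W$ of $P$-modules.
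\end{itemize}
For (G4), pull back to $G/B$ and reduce to a character $\mu$. Let $x$ be the Weyl conjugate of $\mu+\rho$ with $x_1\geq\dots\geq x_g\geq0$. By the strong linkage principle \cite[II.6.13]{Jan}, a composition factor $L_G(\nu)$ of $H^i(G/B,\Lc_\mu)$ has $\nu\leq x-\rho$. Hence $\|L_G(\nu)\|=\nu_1\leq x_1-g\leq\|\mu\|$.

\subsection{Direct images by Frobenius}
Let $q=p^r$, let $G_r$ be the $r$-th Frobenius kernel, and let $Q$ be $B$ or $P$. For a $Q$-module $U$, put $\widehat U=\ind_Q^{G_rQ}U$. This functor is exact.

\begin{lemma}\label{lem:frob}
\leavevmode
\begin{enumerate}
\item Each composition factor of $\widehat U$ has the form $L_G(\zeta)\otimes S^{[r]}$, with $\zeta$ a $q$-restricted weight and $S$ a simple $Q$-module. We call $S$ a \emph{$q$-constituent} of $U$. For every weight $\xi$ of $S$, both $q\xi+\zeta$ and $q\xi-\zeta$ have the form $\mu-\sum n_\alpha\alpha$. Here $\mu$ is a weight of $U$, $0\leq n_\alpha<q$, and $\alpha$ runs over the positive roots which are not roots of $Q$.
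\item For every $Q$-module $W$, the complex of $G$-modules $R\Gamma(G/Q,W^{[r]}\otimes U)$ is an iterated extension of the corresponding complexes $L_G(\zeta)\otimes R\Gamma(G/Q,W\otimes S)^{[r]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The simple $G_r$-modules are the $L_G(\zeta)$ with $\zeta$ $q$-restricted. If a simple $G_rQ$-module $\Sigma$ contains one of them, then $\Sigma=L_G(\zeta)\otimes\Hom_{G_r}(L_G(\zeta),\Sigma)$. The second factor is a simple module for $G_rQ/G_r\simeq Q$. Both $\zeta$ and $-\zeta$ are weights of $L_G(\zeta)$, since $-1$ lies in the Weyl group. As a module for the torus, $\widehat U$ is the tensor product of $U$ with the coordinate ring of $G_rQ/Q$. This gives (1). Part (2) follows from transitivity of induction, the tensor identity and \cite[I.6.11]{Jan}.
\end{proof}

Suppose that $Q=P$ and that the weights of $U$ have coordinates in $[u,v]$. The sum of the roots $\mathbf e_a+\mathbf e_b$ is $(g+1)\one$, so
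\begin{equation}\label{eq:box}
u-(g+1)(q-1)\leq q\xi_a\leq v,\qquad 2\|\zeta\|\leq v-u+(g+1)(q-1).
\end{equation}
In particular, for $0\leq n<q$, the $q$-constituents of $\det^n$ have weights in $[-g,0]^g$. By (G3) they are costandard.

\begin{lemma}\label{lem:acyclic}
Let $U$ be an $M$-module and $R\geq\max(1,\|U\|)$. Then $H^{>0}(\Xc,U(m))=0$ for all $m\geq R+2gpR/(p-2g+1)$.
\end{lemma}
\begin{proof}
Let $q$ be the least power of $p$ with $2R\leq q(p-2g+1)$. Then $q\leq2pR/(p-2g+1)$, so $m-R\geq gq$. By \eqref{eq:box}, a $q$-constituent $L(\xi)$ of $U(m)$ has $\xi_g>-1$ and $\xi_1-\xi_g<p-g+2$. It has no higher cohomology by (G3) and (G1). We conclude with lemma \ref{lem:frob}(2).
\end{proof}

\begin{definition}
Let $e\geq0$. A connective complex $W$ of $P$-modules is \emph{$e$-positive} if, for every $n\geq0$, we have $H^{>e}(\Xc,W^{[r]}(n))=0$ for all large $r$.
\end{definition}

\begin{proposition}\label{prop:criteria}
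Let $\lambda$ be dominant.
\begin{enumerate}
\item If $H^{>e}(G/B,\Lc_\mu)=0$ for all dominant $\mu\in\lambda+[-g,0]^g$, then $\nabla(\lambda)$ is $e$-positive.
\item Let $q$ be a power of $p$ with $\|\lambda\|\leq q(p/2-g)$, and let $e\geq\#\{a\leq b:\lambda_a+\lambda_b<2gq\}$. Then every $M$-module whose composition factors occur in $\nabla(\lambda)$ is $e$-positive.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply lemma \ref{lem:frob}(2) to $U=\det^n$. It shows that $W$ is $e$-positive provided that $H^{>e}(\Xc,W\otimes S_0)=0$ for every costandard $S_0$ with weights in $[-g,0]^g$. Part (1) now follows from (G2) and (G1).

For (2), write $q=p^r$. By lemma \ref{lem:frob} and the exactness of $U\mapsto\widehat U$, it is enough to prove $H^{>e}(\Xc,S)=0$ for each $q$-constituent $S$ of $\nabla(\lambda)\otimes S_0=R\ind_B^P(\lambda\otimes S_0)$. We have
\[
\ind_P^{G_rP}\circ R\ind_B^P=R\ind_{G_rB}^{G_rP}\circ\ind_B^{G_rB}.
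\]
So, by the tensor identity and \cite[I.6.11]{Jan}, $S$ is a composition factor of some $H^j(P/B,\Lc_\xi)$, where $\xi$ is a $q$-constituent of the $B$-module $\lambda\otimes S_0$. The set $\sum_{\alpha>0}[0,1]\alpha$ is contained in $\rho+[-g,g]^g$. Hence $x=\xi+\rho$ satisfies
\[
qx\in\lambda+\rho+[-g,0]^g+(q-1)[-g,g]^g\subset\lambda+q[-g,g]^g.
\]
Thus $\|x\|\leq p/2$, and (G3) applies to both $M$ and $G$. It gives $S=\nabla(x'-\rho)$, where $x'$ is the decreasing rearrangement of $x$. It also shows that $S$ can have cohomology only in degree $\#\{a\leq b:x_a+x_b<0\}$. This is at most $e$, since $x_a+x_b<0$ implies $\lambda_a+\lambda_b<2gq$.
\end{proof}

\section{Recollection on Siegel varieties}\label{sec:siegel}
We fix a smooth projective cone decomposition, independent of $p$, for which $D$ has strict normal crossings. The cohomology groups that we study do not depend on this choice. The following facts are in \cite{FC}; see also \cite[\S\S3--4]{Ale}, and \cite[Theorem 6.2.1]{GK} for the extension of the conjugate filtration to the boundary.
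\begin{itemize}
\item[(S1)] The pair $(X,D)$ is a fibre of a smooth projective scheme over $\Z[1/N]$ with a relative normal crossing divisor. The bundle $E$ and the symplectic bundle $H$ of logarithmic de Rham cohomology extend to this model.
\item[(S2)] The bundle $\omega$ is the pullback of an ample bundle by the map $\varphi:X\to X^{\min}$ to the minimal compactification, which is an isomorphism over the open Siegel variety. In particular it is nef and big, also in characteristic zero. There are an integer $\eta>0$ and an effective divisor $D'$ with support $D$ such that $A=\omega^\eta(-D')$ is very ample.
\item[(S3)] Put $\Omega^j=\Omega_X^j(\log D)$. Then $\Omega^1\simeq\Sym^2E$, and the canonical bundle is $K_X\simeq\omega^{g+1}(-D)$.
\item[(S4)] Let $F$ be the absolute Frobenius. The Hodge and conjugate filtrations
\[
0\to E\to H\to E^\vee\to0,\qquad 0\to F^*E^\vee\to H\to F^*E\to0
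\]
are given by Lagrangian subbundles on all of $X$.
\end{itemize}

For a $G$-module $V$, let $V_H$ be the bundle attached to $V$ and to the $G$-torsor defined by $H$. The Hodge filtration gives $V_H$ a filtration with associated graded $(V|_M)^{\can}$.

Let $\pi:Y\to X$ be the bundle of Lagrangian quotients of $H$. It is the twist of $\Xc$ by the same torsor. So a complex $W$ of $P$-modules gives a complex $W_Y$ of bundles on $Y$, and
\begin{equation}\label{eq:push}
R^i\pi_*W_Y=H^i(\Xc,W)_H.
\end{equation}
The quotient $H\to F^*E$ defines a section $s$ of $\pi$. We put $W^{\conj}=s^*W_Y$. Then $(W^{[r]})^{\conj}=F^{r*}W^{\conj}$. For a $G$-module $V$ we have $V^{\conj}=V_H$, and for an $M$-module $W$ we have $W^{\conj}=F^*W^{\can}$.

\section{Positive automorphic vector bundles and Kodaira vanishing}\label{sec:positive}

\subsection{Measuring positivity}
Let $Z$ be either $X$ with its very ample bundle $A$, or $\Xc$ with $A=\Oc(1)$. For a bounded complex $\Fc$ of coherent sheaves on $Z$ and $e\geq0$, put
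\[
m_e(\Fc)=\inf\{m\in\Z_{\geq0}: H^{>e}(Z,\Fc\otimes A^n)=0\text{ for all }n\geq m\}.
\]
This is finite if $\Fc$ is connective.

\begin{lemma}\label{lem:tensor}
Suppose that $\Oc_Z$ is $\varrho$-regular, with $\varrho\geq1$. If $\Fc$ is connective and $\Gc$ is a vector bundle, then
$m_e(\Fc\otimes\Gc)\leq m_e(\Fc)+m_0(\Gc)+d(\varrho+1)$.
\end{lemma}
\begin{proof}
The bundle $\Gc$ is $(m_0(\Gc)+d)$-regular. By \cite[Corollary 3.2]{Ara}, it has a left resolution whose $j$-th term is a sum of copies of $A^{-m_0(\Gc)-d-j\varrho}$. Tensor this resolution with $\Fc\otimes A^n$. The terms with $j\geq d$ do not contribute to cohomology in positive degrees. The others have no cohomology above degree $e$ once $n$ reaches the stated bound.
\end{proof}

\begin{corollary}\label{cor:twists}
Put $c_1=d(d+1)$. A connective complex $W$ of $P$-modules with $H^{>e}(\Xc,W(m))=0$ for all $m\geq-c_1$ is $e$-positive.
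\end{corollary}
\begin{proof}
By (G1), $\Oc_{\Xc}$ is $d$-regular and $m_0(F^r_*\Oc(n))=0$ for $n\geq0$. Apply the lemma to $W(-c_1)$ and $F^r_*\Oc(n)$, and use the projection formula.
\end{proof}

\begin{definition}
For a bounded complex $\Fc$ on $X$ and a real number $t$, put
\[
\delta_e(\Fc,t)=\limsup_{r\to\infty}\,p^{-r}m_e\big(F^{r*}\Fc\otimes\omega^{\lceil p^rt\rceil}\big),\qquad
\tau_e(\Fc)=\inf\{t:\delta_e(\Fc,t)=0\}.
\]
\end{definition}

These numbers have the following properties.
\begin{itemize}
\item[(P1)] $\delta_e(F^*\Fc,pt)=p\,\delta_e(\Fc,t)$ and $\delta_e(\Fc\otimes\omega^n,t)=\delta_e(\Fc,t+n)$. So $\tau_e(F^*\Fc)=p\,\tau_e(\Fc)$ and $\tau_e(\Fc\otimes\omega^n)=\tau_e(\Fc)-n$.
\item[(P2)] $\delta_e$ is non-increasing in $e$, and $\delta_e(\Fc[j],t)=\delta_{e+j}(\Fc,t)$ if $e+j\geq0$. In a distinguished triangle, $\delta_e$ of the middle term is at most the maximum of $\delta_e$ of the outer terms.
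\item[(P3)] If $\Fc$ is connective and $\Gc$ is a vector bundle, then $\delta_e(\Fc\otimes\Gc,t+t')\leq\delta_e(\Fc,t)+\delta_0(\Gc,t')$. So $\tau_e(\Fc\otimes\Gc)\leq\tau_e(\Fc)+\tau_0(\Gc)$.
\item[(P4)] If $\Fc$ is connective, $\delta_e(\Fc,t)$ is non-increasing in $t$. For a line bundle $\Lc$, the number $\delta_0(\Lc,0)$ is finite.
\end{itemize}
The first two are formal. Property (P3) follows from lemma \ref{lem:tensor}, used a second time with $\omega^{-1}$ to correct the rounding. For (P4) we use Fujita's theorem \cite{Fuj}: on a projective scheme, a given coherent sheaf twisted by a large power of an ample bundle has no higher cohomology after any further twist by a nef line bundle. It gives $\delta_0(\Oc,t)=0$ for $t\geq0$, and $\delta_0(\Lc,0)\leq b$ whenever $b\geq0$ and $\Lc\otimes A^b$ is nef.

\subsection{From the compact dual to the Siegel variety}

\begin{proposition}\label{prop:transfer}
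Let $W$ be $e$-positive and put $V^i_{r,n}=H^i(\Xc,W^{[r]}(n))$. Let $t$ and $\sigma\geq0$ be real numbers. Suppose that for every $n\geq0$, all large $r$ and all $i$,
\[
\delta_0\big((V^i_{r,n})_H,p^rt\big)\leq p^r\sigma.
\]
Then $\delta_e(W^{\conj},t)\leq\sigma$.
\end{proposition}
\begin{proof}
The bundle $\Oc_Y(1)\otimes\pi^*A^b$ is ample for large $b$. So there is an exact sequence
\[
0\to\mathcal K\to\mathcal P_{2d}\to\dots\to\mathcal P_0\to s_*\Oc_X\to0
\]
in which $\mathcal P_j$ is a sum of copies of $\Oc_Y(-a_j)\otimes\pi^*A^{-b_j}$, with $a_j,b_j\geq0$. Put $a=\max a_j$. Fix a large $r$, tensor the sequence with $W^{[r]}(a)_Y$ and apply $R\pi_*$. By \eqref{eq:push} and $e$-positivity, $F^{r*}W^{\conj}\otimes\omega^{pa}$ is an iterated extension of the complexes
\[
(V^i_{r,a-a_j})_H\otimes A^{-b_j}[j-i],\qquad i\leq e,\quad 0\leq j\leq2d,
\]
and of one complex coming from $\mathcal K$. The latter lies in degrees $\leq-d-1$, so its $\delta_e$ is zero. Since $e+j-i\geq0$, property (P2) gives
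\[
\delta_e(F^{r*}W^{\conj}\otimes\omega^{pa},p^rt)\leq p^r\sigma+\max b_j.
\]
By (P1) and (P3),
\[
p^r\delta_e(W^{\conj},t)\leq p^r\sigma+\max b_j+\delta_0(\omega^{-pa},0).
\]
The last two terms are finite and independent of $r$. Divide by $p^r$ and let $r$ tend to infinity.
\end{proof}

To use this we need a bound for the bundles $V_H$. We start from a crude one, which the proposition will then improve.

\begin{lemma}\label{lem:crude}
There is a constant $\sigma_0$, depending on $X$, with $\delta_0(U^{\can},0)\leq\sigma_0\|U\|$ for all $M$-modules $U$.
\end{lemma}
\begin{proof}
We may compute cohomology over $\overline{\mathbb F}_p$. Embed the bundle of complete flags of $E$ in a projective space. Containing a given subvariety of positive dimension imposes at least $n+1$ conditions on hypersurfaces of degree $n$. Hence a general hypersurface of degree $n>d$ contains no component of any fibre over $X$. Cutting repeatedly, we obtain a complete intersection $T$ with a finite surjective map $\psi:T\to X$. This map is flat, because $T$ is Cohen--Macaulay and $X$ is smooth. The bundle $\psi^*E$ has a filtration by line bundles $\Lc_1,\dots,\Lc_g$.

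Choose $b$ such that all $\Lc_a^{\pm1}\otimes\psi^*A^b$ are nef. Then $\psi^*(F^{r*}U^{\can}\otimes A^{gbp^r\|U\|})$ is filtered by nef line bundles. By Fujita's theorem, for each coherent sheaf $\Gc$ on $T$ there is an $n_0$, independent of $U$ and $r$, such that
\[
H^{>0}(X,F^{r*}U^{\can}\otimes A^n\otimes\psi_*\Gc)=0\quad\text{for }n\geq gbp^r\|U\|+n_0.
\]
Every coherent sheaf $\Fc$ on $X$ is a quotient of $(\psi_*\Oc_T)^\vee\otimes\Fc$, which is a direct image from $T$. So $\Oc_X$ has a left resolution by such direct images. Only its first $d$ terms matter, and $\sigma_0=gb$ works.
\end{proof}

\begin{theorem}\label{thm:positive}
\leavevmode
\begin{enumerate}
\item For every $M$-module $U$ and every $G$-module $V$, we have $\tau_0(U^{\can})\leq\gamma\|U\|$ and $\tau_0(V_H)\leq\gamma\|V\|$.
\item If $W$ is $e$-positive, then $\tau_e(W^{\conj})\leq\gamma\|W\|$. If moreover $W$ is an $M$-module, then $\tau_e(W^{\can})\leq\varepsilon\|W\|$.
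\end{enumerate}
\end{theorem}
\begin{proof}
Let $\sigma\geq0$ be the least number such that $\delta_0(U^{\can},\gamma R)\leq\sigma R$ for all $M$-modules $U$ and all real $R>\|U\|$. It is finite by lemma \ref{lem:crude} and (P4). By the Hodge filtration, the same bound holds for the bundles $V_H$. By (G4) we have $\|V^i_{r,n}\|\leq p^r\|W\|+n$. So proposition \ref{prop:transfer} gives, for every $e$-positive $W$,
\begin{equation}\label{eq:contract}
\delta_e(W^{\conj},\gamma R')\leq\sigma R'\quad\text{for all }R'>\|W\|.
\end{equation}
In view of (P1), the whole theorem follows once we show $\sigma=0$.

Put $\beta=(2g+1)p/(p-2g+1)$. Then
\[
p-1-\beta=\frac{p(p-4g-1)+2g-1}{p-2g+1}>\frac{\beta}{\varepsilon}.
\]
Hence $1+\beta<p$ and $\beta+\varepsilon(1+\beta)<\gamma$. Let $R>\|U\|$. The ratio $\delta_0(U^{\can},\gamma R)/R$ is unchanged when $(U,R)$ is replaced by $(U^{[1]},pR)$. So we may assume that $R$ is large, and choose an integer $m$ with
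\[
R+\frac{2gpR}{p-2g+1}\leq m<\beta R.
\]
Lemma \ref{lem:acyclic}, applied to all $U^{[r]}$, shows that $W=U(m)$ is $0$-positive. Use \eqref{eq:contract} with $R'=(1+\beta)R$. Since $W^{\conj}=F^*(U^{\can}\otimes\omega^m)$, we get
\[
\delta_0(U^{\can},m+\varepsilon R')\leq\sigma R'/p.
\]
As $m+\varepsilon R'<\gamma R$, this proves $\sigma\leq\sigma(1+\beta)/p$. Therefore $\sigma=0$.
\end{proof}

\subsection{A logarithmic Kodaira vanishing theorem}
For $p>d$, the next proof is that of Deligne, Illusie and Raynaud, in the form used by Arapura \cite{Ara}. For $p\leq d$ it follows Hara's analysis of the Cartier operator \cite[\S3]{Har}.

\begin{proposition}\label{prop:kodaira}
If $\Fc$ is connective and $\tau_e(\Fc)<-c_0$, then $H^{>e}(X,\Fc\otimes K_X)=0$.
\end{proposition}
\begin{proof}
For a connective $\Fc$ and $y\in p^{\Z}$, put $D_r=\lceil p^ryD'\rceil$ and $\Fc_r=(F^{r*}\Fc)(-D_r)$. For large $r$ we have $\Fc_r=F^{r*}\Fc\otimes\omega^{-p^ry\eta}\otimes A^{p^ry}$. So lemma \ref{lem:tensor} shows:
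\begin{equation}\label{eq:serre}
\text{if }\tau_e(\Fc)<-y\eta,\text{ then }H^{>e}(X,\Omega^j\otimes\Fc_r)=0\text{ for all $j$ and all large }r.
\end{equation}
The complex $\mathcal K_r=\Fc_r\otimes F_*\Omega^\bullet$ has two finite filtrations in the derived category. By the Cartier isomorphism, the first has graded pieces $\Omega^j\otimes\Fc_r[-j]$, with $j=d$ as a quotient. The divisor $pD_r-D_{r+1}$ is supported on $D$ and has coefficients in $[0,p-1]$. So $\Omega^\bullet\to\Omega^\bullet(pD_r-D_{r+1})$ is a quasi-isomorphism \cite[Lemma 3.3]{Har}. This gives a second filtration, with graded pieces $F_*(\Omega^j\otimes\Fc_{r+1})[-j]$.

For the given $\Fc$ we take $y$ so small that $D_0=D$ and $\tau_e(\Fc)<-c_0-y\eta$. We must prove $H^{>e}(X,\Omega^d\otimes\Fc_0)=0$.

Suppose $p>d$. Since $(X,D)$ lifts to $\Z/p^2$, the first filtration splits \cite[4.2]{DI}. So if $H^i(\Omega^j\otimes\Fc_{r+1})=0$ whenever $i+j>d+e$, the same is true for $\Fc_r$. We conclude by \eqref{eq:serre} and descending induction on $r$.

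Suppose $p\leq d$. We prove the following by descending induction on $i>e$, for all pairs $(\Fc,y)$ at once:
\[
\tau_e(\Fc)<-2\gamma(d-i)-y\eta\quad\Longrightarrow\quad H^i(X,\Omega^d\otimes\Fc_0)=0.
\]
It is clear for $i>d$. Let $i\leq d$. By (S3) and theorem \ref{thm:positive}, $\tau_0((\Omega^j)^\vee)\leq2\gamma j$. So for $j\geq1$ the induction hypothesis applies to the pair $(F^{r*}\Fc\otimes(\Omega^j)^\vee,p^ry)$ in all degrees $\geq i+j$. It gives $H^{\geq i+j}(\Omega^{d-j}\otimes\Fc_r)=0$ for all $r\geq0$. The two filtrations now yield surjections
\[
H^i(\Omega^d\otimes\Fc_{r+1})\twoheadrightarrow H^{i+d}(\mathcal K_r)\twoheadrightarrow H^i(\Omega^d\otimes\Fc_r),
\]
and we conclude by \eqref{eq:serre}.
\end{proof}

\section{Vanishing for automorphic vector bundles}\label{sec:vanishing}

\subsection{The general case}

\begin{theorem}\label{thm:vanishing}
Let $W$ be an $e$-positive $M$-module. Then $H^{>e}(X,W(g+1+m)^{\sub})=0$ for every integer $m>\varepsilon\|W\|+c_0$. In particular theorem B holds.
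\end{theorem}
\begin{proof}
Theorem \ref{thm:positive} gives $\tau_e(W^{\can}\otimes\omega^m)<-c_0$. Apply proposition \ref{prop:kodaira} and (S3). Theorem B follows by proposition \ref{prop:criteria}(1).
\end{proof}

\subsection{Explicit vanishing in all chambers}
In the rest of this section we assume $p>\max(d,2h)$, where $h=4g+2$. Then $c_0=0$ and
\begin{equation}\label{eq:eps}
\varepsilon\leq\tfrac12,\qquad\gamma\leq h,\qquad\varepsilon(p/2-g)<2g+1.
\end{equation}

\begin{theorem}\label{thm:generic}
Let $k$ be dominant and let $q$ be a power of $p$ with $\|k\|\leq q(p/2-h)$. Let $W$ be an $M$-module whose composition factors occur in $\nabla(k)$. Then
\begin{align*}
H^i(X,W^{\sub})&=0\quad\text{for }i>\#\{a\leq b:k_a+k_b<2hq\},\\
H^i(X,W^{\can})&=0\quad\text{for }i<\#\{a\leq b:k_a+k_b\leq-2hq\}.
\end{align*}
\end{theorem}
\begin{proof}
Put $m=(2g+1)q$ and $\lambda=k-(g+1+m)\one$. Then $\|\lambda\|\leq q(p/2-g)$, so $\varepsilon\|\lambda\|<m$ by \eqref{eq:eps}. The inequality $\lambda_a+\lambda_b<2gq$ implies $k_a+k_b<2hq$. The first assertion follows from proposition \ref{prop:criteria}(2) and theorem \ref{thm:vanishing}.

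By Serre duality, $H^i(X,W^{\can})$ is dual to $H^{d-i}(X,W^\vee(g+1)^{\sub})$. The composition factors of $W^\vee(-m)$ occur in $\nabla(\lambda')$, where $\lambda'=(-k_g,\dots,-k_1)-m\one$. The same argument gives vanishing when $d-i>\#\{a\leq b:-k_a-k_b<2gq+2m\}$. Since $2gq+2m\leq2hq$, this proves the second assertion.
\end{proof}

Interior cohomology is the image of the cohomology of $W^{\sub}$ in that of $W^{\can}$.

\begin{corollary}\label{cor:interior}
Suppose in addition that $|k_a+k_b|\geq2hq$ for all $a\leq b$. Then the interior cohomology of $\nabla(k)$ over $\Z_p$ is free and concentrated in degree $e(k)$. The interior cohomology over $\Fp$ is concentrated in the same degree, and all its classes lift.
\end{corollary}
\begin{proof}
Both bounds in the theorem equal $e=e(k)$. Use the long exact sequence of multiplication by $p$ and Nakayama's lemma. Over $\Z_p$, the subcanonical cohomology vanishes above degree $e$, and in degree $e$ it surjects onto that of the special fibre. The canonical cohomology vanishes below degree $e$ and is torsion free in degree $e$.
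\end{proof}

If $p>4gh$, the corollary applies to every dominant $k$ whose coordinates have absolute values $hq,3hq,\dots,(2g-1)hq$ in some order. So it applies in every chamber and at every scale $q$.

\subsection{Explicit vanishing around the ample cone}
For costandard modules with non-negative weights, the factor $\varepsilon$ can be replaced by $1/(p-2)$.

\begin{lemma}\label{lem:good}
If $\chi$ is dominant and $\chi_g\geq0$, then $\tau_0(\nabla^{\can}(\chi))\leq\chi_1/(p-2)+2g$.
\end{lemma}
\begin{proof}
Let $\theta(l)$ be the maximum of $\tau_0(\nabla^{\can}(\chi))$ over the dominant $\chi\in[0,l]^g$. Theorem \ref{thm:positive} gives $\theta(l)\leq\gamma l$. Take such a $\chi$, put $W=\nabla(\chi+g\one)$, and let $0\leq n<q=p^r$.

If $S$ is a $q$-constituent of $\det^n$, then $W\otimes S$ has a good filtration and weights in $[0,l+g]^g$. So it has no higher cohomology, and $V_S=H^0(\Xc,W\otimes S)$ is a $G$-module with a good filtration and $\|V_S\|\leq l+g$. By (G2) and the Hodge filtration,
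\[
\tau_0((V_S)_H)\leq l+g+\theta(2l+2g).
\]
By lemma \ref{lem:frob} and \eqref{eq:box}, $W$ is $0$-positive and $H^0(\Xc,W^{[r]}(n))$ is filtered by modules $L_G(\zeta)\otimes V_S^{[r]}$ with $\|\zeta\|\leq(g+1)q/2$. We bound the first factor by theorem \ref{thm:positive}(1). Then (P1), (P3) and proposition \ref{prop:transfer} with $\sigma=0$ give
\[
p(\theta(l)-g)\leq\tfrac12\gamma(g+1)+l+g+\theta(2l+2g).
\]
Put $f(l)=\theta(l)-l/(p-2)-2g$. The last inequality becomes
\[
pf(l)\leq f(2l+2g)+\tfrac12\gamma(g+1)+3g+\tfrac{2g}{p-2}-pg\leq f(2l+2g),
\]
where we used $\gamma\leq p/2$ and $p>8$. By iteration, $f(l)\leq(2/p)^j\gamma(l+2g)$ for all $j$. Hence $f(l)\leq0$.
\end{proof}

\begin{theorem}\label{thm:cone}
Let $k$ be dominant, $t\geq0$ an integer and $q$ a power of $p$. Suppose that $k_1\leq(p-1)t$ and $t-k_g\leq q(p/2-2h)$. Then the cohomology of $\nabla^{\sub}(k)$ lies in degrees $[0,e]$, where $e=\#\{a\leq b:k_a+k_b<2t+3hq\}$.
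\end{theorem}
\begin{proof}
Put
\[
m=t+(2g+1)q+2g,\quad\lambda=k-(g+1+m)\one,\quad R=\lfloor q(p/2-g)\rfloor,\quad\kappa_a=\min(\lambda_a,R).
\]
By proposition \ref{prop:kodaira}, it suffices to prove $\tau_e(\nabla^{\can}(\lambda))<m$. We have $R\geq gq$, and the hypothesis on $k_g$ gives
\[
R+\lambda_g\geq(5g+3)q-3g-\tfrac32\geq2gq.
\]
Hence $\|\kappa\|\leq R$. Moreover $\kappa_a+\kappa_b<2gq$ implies $\lambda_a+\lambda_b<2gq$, which implies $k_a+k_b<2t+3hq$. Consider a dominant $\kappa'$ with $\kappa_a\leq\kappa'_a\leq\kappa_1$ for all $a$. By proposition \ref{prop:criteria}(2), $\nabla(\kappa')$ is $e$-positive. By theorem \ref{thm:positive} and \eqref{eq:eps},
\begin{equation}\label{eq:kappa}
\tau_e(\nabla^{\can}(\kappa'))<(2g+1)q.
\end{equation}

Let $\mathcal S$ be the finite set of dominant $\nu$ such that $\nu_a\geq\kappa_a$ for all $a$ and $\nu_1\leq\kappa_1+(p-2)t$. It contains $\lambda$. We show that $\tau_e(\nabla^{\can}(\nu))<m$ for all $\nu\in\mathcal S$, by induction on the dominance order. Put
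\[
\chi_a=\min_{b\leq a}(\nu_b-\kappa_b),\qquad\kappa'=\nu-\chi.
\]
Then $\chi$ is dominant with coordinates in $[0,(p-2)t]$. We have $\kappa'_1=\kappa_1$ and $\kappa'_a\geq\kappa_a$. The weight $\kappa'$ is dominant, because $\kappa'_{a+1}=\max(\kappa_{a+1},\kappa'_a+\nu_{a+1}-\nu_a)\leq\kappa'_a$. By \eqref{eq:kappa}, lemma \ref{lem:good} and (P3), the bundle attached to $\nabla(\kappa')\otimes\nabla(\chi)$ has $\tau_e<m$. By (G2), this module surjects onto $\nabla(\nu)$, and the kernel is filtered by modules $\nabla(\nu')$ with $\nu'\in\mathcal S$ and $\nu'<\nu$. Property (P2) completes the induction.
\end{proof}

\section{Non-vanishing for automorphic vector bundles}\label{sec:nonvanishing}
In this section, the words ``for $p$ large'' and the symbols $O(\cdot)$ refer to bounds which depend only on $g$ and $N$.

\subsection{Removing a Frobenius}

\begin{lemma}\label{lem:basis}
There is an integer $c_2=c_2(g,N)>0$ with the following property for $p$ large. Let $n\geq1$ be an integer and $V$ a $G$-module with $\|V\|\leq pn$. Put $\Gc=F_*(V_H\otimes K_X)$ and $b=c_2n$. There is a section of $\omega^{2b}$, non-zero on each component of $X$, such that multiplication by it factors as
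\[
\Gc\otimes\omega^{-2b}\longrightarrow\bigoplus\omega^{-b}(-D)\longrightarrow\Gc.
\]
\end{lemma}
\begin{proof}
We make some choices on the characteristic zero fibre of the model in (S1). Choose rational functions $x_1,\dots,x_d$ such that $dx=dx_1\wedge\dots\wedge dx_d$ is non-zero at each generic point. Choose a symplectic basis of $H$ at the generic points. Since $\omega$ is big, some power $\omega^a$ has a section whose divisor $Z$ contains $D$ and bounds the poles of the $x_j$, of the basis, of $dx$ and of $(dx)^{-1}$. These data spread out. So for $p$ large they exist on $X$, with the same $a$.

The symplectic basis trivializes $V_H$ and its dual generically. We claim that the resulting sections $v$ and $v^*$ have poles bounded by $g\|V\|Z$. Consider a prime divisor of multiplicity $z$ in $Z$, with complete local ring $\mathfrak o$ and uniformizer $\varpi$. By the Cartan decomposition, our basis differs from a regular one by an element of $G(\mathfrak o)\nu(\varpi)G(\mathfrak o)$, where the cocharacter $\nu$ has $|\nu_j|\leq z$. Such an element acts on $V$ and $V^\vee$ with poles of order at most $g\|V\|z$. This proves the claim.

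The $x_j$ form a $p$-basis at the generic points. So the sections $x^\alpha v\,dx$, for $0\leq\alpha_j<p$ and $v$ in a basis of $V$, form a rational basis of $\Gc$. The dual basis consists of the maps
\[
\phi\longmapsto\Tr\big(x^{p-1-\alpha}\langle v^*,\phi\rangle\big)/dx,
\]
where $\Tr:F_*K_X\to K_X$ is the Cartier operator and $x^{p-1-\alpha}=\prod_jx_j^{p-1-\alpha_j}$. As a section of $V_H\otimes K_X$, each $x^\alpha v\,dx$ has poles bounded by $p(d+g)nZ$. As a section of $\Gc$, its poles are therefore bounded by $(d+g)nZ$. In the same way, the dual basis has poles bounded by $((d+g)n+1)Z$. With $l=(d+g+2)n$ we obtain inclusions
\[
\Gc(-2lZ)\subset\bigoplus\Oc_X(-lZ-D)\subset\Gc.
\]
Since $\Oc_X(Z)\simeq\omega^a$, we can take $c_2=a(d+g+2)$.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{thm:comparison}
For $p$ large, every non-zero $M$-module $W$ and every $1\leq e\leq d$, we have $t_e(W)=\check t_e(W)+O(1+w(W)/p)$.
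\end{theorem}
\begin{proof}
We take $p>\max(d,2h)$, so that $c_0=0$ and \eqref{eq:eps} holds.

\emph{Step 1: normalization.} By lemma \ref{lem:acyclic}, $\check t_1(W)\leq O(1+\|W\|)$. The same lemma shows that $W^\vee(m)$ is $0$-regular, and so has a non-zero section, for some $m=O(1+\|W\|)$. By Serre duality, $\check t_d(W)\geq-O(1+\|W\|)$. The statement is invariant under twisting $W$ by $\det$. We first twist so that $\|W\|\leq w(W)$, and then twist by $\check t_e(W)$. So we may assume
\[
\check t_e(W)=0,\qquad\|W\|=O(1+w(W)).
\]
Put $n=2(1+\lfloor\|W\|/p\rfloor)$. We must show that $t_e(W)=O(n)$.

\emph{Step 2: the upper bound.} By corollary \ref{cor:twists}, $W(c_1+1)$ is $(e-1)$-positive. Theorem \ref{thm:vanishing} gives
\[
t_e(W)\leq c_1+g+2+\varepsilon\|W(c_1+1)\|=O(n).
\]

\emph{Step 3: isolating a top degree.} Put
\[
b=c_2n,\qquad n'=4b+4hn,\qquad\ell=(d+1)(n'+c_1).
\]
These are all $O(n)$, so $d\ell\leq pn/2$ for $p$ large. Set $\check t_{d+1}(W)=-\infty$, and let $i\geq e$ be minimal with $\check t_{i+1}(W)<\check t_i(W)-\ell$. Then $-d\ell\leq\check t_i(W)\leq0$. The module $W'=W(\check t_i(W))$ satisfies $\|W'\|\leq pn$ and
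\begin{equation}\label{eq:top}
V:=H^i(\Xc,W')\neq0,\qquad H^{>i}(\Xc,W'(m))=0\quad\text{for }m\geq-\ell.
\end{equation}
By (G4), $\|V\|\leq pn$.

\emph{Step 4: an equivariant morphism.} Let $K=\det^{-g-1}$ be the canonical bundle of $\Xc$. By Serre duality, the cohomology of $W'^\vee\otimes K$ starts in degree $d-i$, where it is $V^\vee$. The spectral sequence for induction from $P$ to $G$ \cite[I.4.5]{Jan} gives
\[
\operatorname{Ext}_P^{d-i}(V^\vee\otimes W',K)=\End_G(V).
\]
Let $u$ be the class of the identity. Complete it to a distinguished triangle of complexes of $P$-modules
\[
\Gamma\longrightarrow V^\vee\otimes W'\overset{u}{\longrightarrow}K[d-i].
\]
The complex $\Gamma$ is connective. This is clear if $i<d$, and if $i=d$ it holds because $u$ is a non-zero map to a character. Moreover $\|\Gamma\|\leq2pn$.

We claim that for all $m\leq n'+c_1$, the morphism $u$ induces a surjection
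\[
H^i(\Xc,V^\vee\otimes W'(-m))\longrightarrow H^d(\Xc,K(-m)).
\]
The target is zero for $m<0$, so let $m\geq0$. The dual map sends $f\in H^0(\Xc,\Oc(m))$ to multiplication by $f$, viewed in $\Hom(H^i(\Xc,W'(-m)),V)$. Its kernel $I$ is a $G$-submodule. If $I\neq0$, then $I$ has no base point, since $\Xc$ is homogeneous. The Koszul complex
\[
\dots\to\Lambda^2I\otimes W'(-2m)\to I\otimes W'(-m)\to W'\to0
\]
is then exact. As $(d+1)m\leq\ell$, it follows from \eqref{eq:top} that $I\otimes H^i(\Xc,W'(-m))\to V$ is surjective. This map is zero by the definition of $I$, which contradicts $V\neq0$. The claim follows.

The claim and \eqref{eq:top} give $H^{>i}(\Xc,\Gamma(-m))=0$ for all $m\leq n'+c_1$. By corollary \ref{cor:twists}, $\Gamma(-n')$ is $i$-positive.

\emph{Step 5: passage to $X$.} By theorem \ref{thm:positive} and \eqref{eq:eps},
\[
\tau_i(\Gamma(-n')^{\conj})\leq p\varepsilon(2pn+n')\leq p(2hn+n'/2)=p(n'-2b).
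\]
Hence $\tau_i(\Gamma(g+1-2b)^{\conj})<0$, and proposition \ref{prop:kodaira} gives
\[
H^{i+1}(X,\Gamma(g+1-2b)^{\conj}\otimes K_X)=0.
\]
Put $\Gc=F_*((V^\vee)_H\otimes K_X)$ and $\Fc=W'(g+1)^{\can}$. By the projection formula, $u^{\conj}$ induces the horizontal maps of a commutative square
\[
\begin{array}{ccc}
H^i(X,\Fc\otimes\Gc\otimes\omega^{-2b})&\longrightarrow&H^d(X,K_X\otimes\omega^{-2pb})\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
H^i(X,\Fc\otimes\Gc)&\longrightarrow&H^d(X,K_X).
\end{array}
\]
The left map is multiplication by the section of lemma \ref{lem:basis}, and the right map is multiplication by its $p$-th power. The top map is surjective by the vanishing just proved. The right map is surjective, because it comes from an injection of sheaves whose cokernel has support of dimension less than $d$. As $H^d(X,K_X)\neq0$, the left map is non-zero. By lemma \ref{lem:basis} it factors through a sum of copies of $H^i(X,\Fc\otimes\omega^{-b}(-D))$. This group is therefore non-zero, and
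\[
t_e(W)\geq\check t_i(W)+g+1-b\geq-d\ell-b=-O(n).\qedhere
\]
\end{proof}

\subsection{Two examples}

\begin{example}[The error term]\label{ex:error}
Let $W=\nabla(n,0,\dots,0)$, so that $W^{\can}=\Sym^nE$ and $w(W)=n$. By (G1), $\check t_1(W)<0$. Put $t=t_1(W)$, which is finite by theorem \ref{thm:vanishing}. Choose $a$, independent of $p$, such that $\omega^a$ is very ample on $X^{\min}$. Since $W^{\sub}\otimes\omega^m$ has no higher cohomology for $m>t$, the higher direct images of $W^{\sub}$ under $\varphi$ vanish, and $\varphi_*W^{\sub}\otimes\omega^{t+1+ad}$ is $0$-regular for $\omega^a$. Hence $\Sym^nE\otimes\omega^{t+1+ad}$ is globally generated on $X\setminus D$.

Multiply Moret-Bailly's pencil of supersingular abelian surfaces \cite{MB} by a constant factor. This gives a map from $\mathbb P^1$ to $X\setminus D$ over $\overline{\mathbb F}_p$, along which $E\simeq\Oc(p)\oplus\Oc(-1)\oplus\Oc^{g-2}$. The globally generated bundle above then has a quotient line bundle of degree $(p-1)(t+1+ad)-n$. We conclude that
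\[
t_1(W)-\check t_1(W)\geq\frac{n}{p-1}-ad.
\]
So the error in theorem A has the correct order of magnitude.
\end{example}

\begin{example}[Oscillation along a ray]\label{ex:ray}
Assume $p>8gh$. Put $\lambda_a=2g+1-4a$ and $k(n)=n\lambda+(g+1)\one$. The weight $\lambda$ is regular, $|\lambda_a+\lambda_b|\geq2$ for all $a\leq b$, and $e(\lambda)<d$. For $n=2hp^r$, theorem \ref{thm:generic} with $q=p^r$ shows that the cohomology of $\nabla^{\sub}(k(n))$ lies in degrees $[0,e(\lambda)]$, as in characteristic zero.

Now take $q=p^{2r}$ with $r\geq1$, and $n=(q-1)/2$. Then
\[
k(n)=(q-1)(g-1,g-3,\dots,1-g)+(g+1-n)\one.
\]
The costandard module of the first summand is the space of sections of the $(1-q)$-th power of the canonical bundle of $P/B$. By duality it equals $\Hom(F_*^{2r}\Oc_{P/B},\Oc_{P/B})$. Evaluation at $1$ maps it onto the trivial module, because $P/B$ is Frobenius split \cite{MR}. So $\nabla^{\sub}(k(n))$ surjects onto $K_X\otimes\omega^{-n}$. The group $H^d(X,K_X\otimes\omega^{-n})$ is dual to $H^0(X,\omega^n)$, which contains a power of the Hasse invariant since $p-1$ divides $n$. Therefore
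\[
H^d(X,\nabla^{\sub}(k(n)))\neq0.
\]

On the Siegel threefold this reads as follows. For $p>160$ and $r\geq1$, the group $H^3(X,\nabla^{\sub}(n+3,3-3n))$ is zero when $n=20p^r$ and non-zero when $n=(p^{2r}-1)/2$.
\end{example}

\begin{thebibliography}{BGKS}

\bibitem[Ale]{Ale} T.~Alexandre, \emph{Vanishing results for the coherent cohomology of automorphic vector bundles over the Siegel variety in positive characteristic}, Algebra Number Theory \textbf{19} (2025), 143--193; corrected version, arXiv:2202.06691.

\bibitem[Ara]{Ara} D.~Arapura, \emph{Frobenius amplitude and strong vanishing theorems for vector bundles}, with appendices by D.~S.~Keeler, Duke Math. J. \textbf{121} (2004), 231--267.

\bibitem[BGKS]{BGKS} Y.~Brunebarbe, W.~Goldring, J.-S.~Koskivirta and B.~Stroh, \emph{Ample automorphic bundles on zip-schemes}, manuscript.

\bibitem[DI]{DI} P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987), 247--270.

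\bibitem[FC]{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Fuj]{Fuj} T.~Fujita, \emph{Vanishing theorems for semipositive line bundles}, in Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, Springer, 1983, 519--528.

\bibitem[GK]{GK} W.~Goldring and J.-S.~Koskivirta, \emph{Strata Hasse invariants, Hecke algebras and Galois representations}, Invent. Math. \textbf{217} (2019), 887--984.

\bibitem[Har]{Har} N.~Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. \textbf{120} (1998), 981--996.

\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[Kos]{Kos} J.-S.~Koskivirta, \emph{A vanishing theorem for vector-valued Siegel automorphic forms in characteristic $p$}, arXiv:2308.06870.

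\bibitem[LS1]{LS1} K.-W.~Lan and J.~Suh, \emph{Vanishing theorems for torsion automorphic sheaves on compact PEL-type Shimura varieties}, Duke Math. J. \textbf{161} (2012), 1113--1170.

\bibitem[LS2]{LS2} K.-W.~Lan and J.~Suh, \emph{Vanishing theorems for torsion automorphic sheaves on general PEL-type Shimura varieties}, Adv. Math. \textbf{242} (2013), 228--286.

\bibitem[Mat]{Mat} O.~Mathieu, \emph{Filtrations of $G$-modules}, Ann. Sci. \'Ecole Norm. Sup. \textbf{23} (1990), 625--644.

\bibitem[MR]{MR} V.~B.~Mehta and A.~Ramanathan, \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. \textbf{122} (1985), 27--40.

\bibitem[MB]{MB} L.~Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\mathbb P^1$. II. Exemples}, Ast\'erisque \textbf{86} (1981), 125--140.

\bibitem[Ort]{Ort} M.~Ortiz, \emph{A de Rham weight part of Serre's conjecture and generalized mod $p$ BGG decompositions}, arXiv:2601.11271.

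\bibitem[Sch]{Sch} P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. \textbf{182} (2015), 945--1066.

\bibitem[Yan]{Yan} D.~Yang, \emph{Positivity of automorphic vector bundles on unitary Shimura varieties}, arXiv:2503.08119.

\end{thebibliography}

\end{document}
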